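# Quantum Universally Composable Oblivious Linear Evaluation at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

In oblivious linear evaluation (OLE), a receiver learns $ax+b$ at a point $x$ of his choice and nothing else, while the sender, who holds $a$ and $b$, learns nothing. Santos, Mateus and Vlachou built OLE from ideal commitments and quantum communication, with statistical universally composable security. For vector OLE of length $k$ over $\mathbb F_q$, their protocol transmits more than $4k$ qudits. We obtain the same kind of security with one quantum message of $k+1+m$ qudits, where $m=O(1+\lambda/\log q)$ and the error is $2^{-\lambda}$. We also prove that every protocol needs at least $(k+1)\log q-2$ qubits, even if commitments and classical communication are free. In our protocol the sender commits. If only the receiver commits, as in earlier work, we show that $2k\log q-1$ qubits are necessary. The protocol evaluates polynomials of any degree at the same quantum cost. It gives $n$ independent OLEs from $2n+m$ qudits, and 1-out-of-$N$ oblivious transfer of $\ell$-bit strings from $\ell+O(\lambda+\log N)$ qubits. Finally, we determine the vector OLE capacity of the erasure and pure-loss channels.

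## 1 Introduction

Oblivious Linear Evaluation (OLE) is the arithmetic counterpart of Oblivious Transfer (OT). Alice holds $f(x)=ax+b$ over a finite field, Bob holds $x$, and Bob alone learns $f(x)$. In Vector OLE (VOLE), $a$ and $b$ are vectors of length $k$. In Oblivious Polynomial Evaluation (OPE), $f$ has higher degree. These tasks are basic resources for secure computation [1, 2].

Quantum communication alone cannot realize them [3], but together with commitments it can. The OT protocol of [4, 5] was proved secure in [6] and universally composable (UC) in [7]. In that protocol the receiver commits to measurement results and a sample of them is checked. Later variants keep this arrangement. They include [8] and the recent work of Grilo, Hanouz and Marin [9], who save qubits by adding a zero-knowledge proof and whose output strings remain shorter than half the number of qubits sent.

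The closest work to ours is that of Santos, Mateus and Vlachou [10], who gave a direct quantum protocol for OLE and VOLE. There too Bob commits. Each untested qudit travels in both directions, and privacy amplification keeps less than half of the resulting weak instances. A VOLE of length $k$ therefore costs more than $4k$ qudit transmissions, and their error bound requires $\Omega(\lambda)$ qudits even for one OLE. They leave open a better rate, noisy channels, and OPE.

Lower bounds are known on the number and length of the commitments needed for OT [11], and on the number of OTs needed for other functions [12]. We know of no tight bound on the number of qubits when commitments and classical messages are free. In a different setting, Hoover, Persiano and Yeo [13] use one-way functions to make the total communication of semi-honest two-party computation independent of the circuit size. Their result is computational and also counts classical bits, so it is incomparable with ours.

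### 1.1 Contributions

We give a protocol in the $\mathcal F_{\mathbf{COM}}$-hybrid model that obliviously evaluates a polynomial map $f:\mathbb F_q^n\to\mathbb F_q^\ell$ with statistical quantum-UC error $2^{-\lambda}$. It uses $2\lambda+2$ string commitments and one quantum message of $n+\ell+m$ qudits, where

$$m=\left\lceil\frac{2\lambda+3+\log(\lambda+1)}{\log q}\right\rceil. \tag{1}$$

So the quantum cost is the length of Bob's input and output, plus an overhead that does not depend on the function. Over a large field, one OLE takes three qudits. Table 1 compares this cost with our lower bounds.

| Task | Our protocol | Any protocol needs | If only Bob commits |
|---|---|---|---|
| VOLE of length $k$ | $(k+1+m)\log q$ | $(k+1)\log q-2$ | $2k\log q-1$ |
| OPE, degree $1\le D<q$, $k$ outputs | $(k+1+m)\log q$ | $(k+1)\log q-2$ | $(D+1)k\log q-1$ |
| $n$ independent OLEs | $(2n+m)\log q$ | $n\log\frac{q^2}{2-1/q}-1$ | $2n\log q-1$ |
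| 1-out-of-$2^n$ OT, $\ell$ bits ($q=2$) | $n+\ell+m$ | $\ell+\min(n,\ell)-2$ | $2^n\ell-1$ |

*Table 1: Qubits transmitted. The lower bounds hold below the error thresholds of Theorems 6.1 and 6.2. In the third row, the last bound also holds if only Alice commits.*

The saving concerns quantum communication. Our protocol sends more classical data than [10], and it needs entangling gates, whereas [10] acts on single qudits.

**Main tool.** Alice sends a superposition over the graph of a random polynomial $G(u,z)$, where $z$ consists of $m$ auxiliary variables. For any matrix $R$, she can reveal how $G$ changes along the directions $(Rz,z)$ without revealing anything about $g(u)=G(u,0)$. With this information Bob can disentangle the $z$ register and test it. If $R$ is random, this one small test certifies the whole state.

**Protocol overview.** In the quantum phase, Alice commits to the description of her state and Bob tests it. He then measures it and obtains a random pair $(x_0,g(x_0))$. In the post-processing phase, two classical messages turn this pair into $(x,f(x))$. No privacy amplification is needed.

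**Quantum-UC security.** The simulation of a dishonest Bob is perfect. Against a dishonest Alice, the simulator reads her commitments and measures her state in the basis they define.

**Optimality.** Given the classical transcript, $Q$ transmitted qubits produce a state of Schmidt rank at most $2^Q$. We show that security forces this state to be close to one with a widely spread Schmidt spectrum.

**Origin of the techniques.** Superpositions over the graph of a primitive are the embeddings of Salvail, Schaffner and Sotáková [14]. Testing entanglement through a few random parities comes from [15, 16], and hiding a polynomial as a slice of a larger one comes from [1]. Proving linear relations with split commitments is an idea of Bennett and Rudich (see [17]). The post-processing follows [18, 19], and simulation with entangled pairs and fake commitments follows [7, 10]. The lower bounds use the rank argument of [20, 21], a moment estimate like the one used for design matrices [22], and Lo's attack [3, 12]. The new elements are a test that certifies a *secret* state without using it up, and the matching bounds.

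### 1.2 Organization

Section 2 fixes notation and proves the algebraic lemma behind the test. Section 3 gives a semi-honest protocol, Section 4 the full protocol, and Section 5 its security proof. Section 6 states the lower bounds, which are proved in Appendix A. Section 7 treats 1-out-of-$N$ OT and noisy channels, and Section 8 lists open problems.

## 2 Preliminaries

Logarithms are in base 2 and $[t]=\{1,\dots,t\}$. We write $\approx_\epsilon$ for trace distance, or total variation distance, at most $\epsilon$. Let $\mathbb F=\mathbb F_q$ have characteristic $p$, and let $\chi(a)=e^{2\pi i\,\mathrm{tr}(a)/p}$, where $\mathrm{tr}$ is the trace onto $\mathbb F_p$. A qudit has dimension $q$. The Fourier basis of $r$ qudits consists of the states $|\tilde c\rangle=q^{-r/2}\sum_{v}\chi(c\cdot v)|v\rangle$, $c\in\mathbb F^r$.

### 2.1 Polynomial families

**Definition 2.1.** A *family* is a linear space $\mathcal P$ of polynomial maps $\mathbb F^n\to\mathbb F^\ell$, of total degree at most $D$, that contains the constant maps and is closed under the translations $f\mapsto f(\cdot+e)$.

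Polynomials are represented by their coefficients. The rows of Table 1 correspond to the following families.

- **VOLE and OPE:** all maps $\mathbb F\to\mathbb F^k$ of degree at most $1$ and at most $D$, respectively. OLE is VOLE with $k=1$.
- **$n$ independent OLEs:** the maps $x\mapsto(a_ix_i+b_i)_{i\in[n]}$.
- **1-out-of-$2^n$ OT:** all multilinear maps $\mathbb F_2^n\to\mathbb F_2^\ell$, that is, all tables.

Fix $m\ge1$. Among the polynomial maps $\mathbb F^n\times\mathbb F^m\to\mathbb F^\ell$ of total degree at most $D$, let

$$\mathcal P^+=\{G: G(\cdot,0)\in\mathcal P\},\qquad \mathcal M=\{\Delta:\Delta(\cdot,0)=0\}.$$

Put $W=\mathcal P^+\times\mathbb F^{n+m}$, and write $c\in\mathbb F^{n+m}$ as $(c_1,c_2)\in\mathbb F^n\times\mathbb F^m$. For $R\in\mathbb F^{n\times m}$, define the linear map $L_R:W\to\mathcal M\times\mathbb F^m$ by $L_R(G,c)=(\Delta,\delta)$, where

$$\Delta(u,z)=G(u+Rz,z)-G(u,0),\qquad \delta=R^{\mathsf T}c_1+c_2. \tag{2}$$

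### 2.2 Function states

For a map $G:\mathbb F^r\to\mathbb F^\ell$ and $c\in\mathbb F^r$, let

$$|G,c\rangle=q^{-r/2}\sum_{v\in\mathbb F^r}\chi(c\cdot v)\,|v\rangle|G(v)\rangle.$$

For fixed $G$, the states $|G+b,c\rangle$ with $b\in\mathbb F^\ell$ and $c\in\mathbb F^r$ form an orthonormal basis. Indeed, different values of $b$ give disjoint supports, and different values of $c$ give orthogonal characters. The complex conjugate of $|G,c\rangle$ is $|G,-c\rangle$.

Let $X$, $Z$ and $Y$ be registers of $n$, $m$ and $\ell$ qudits. For $\Delta\in\mathcal M$, define the permutation

$$U_{R,\Delta}\,|u,z,y\rangle_{XZY}=|u-Rz,\ z,\ y-\Delta(u-Rz,z)\rangle.$$

**Lemma 2.2.**

1. For every $R$, the map $(G,c)\mapsto(G(\cdot,0),\,c_1,\,L_R(G,c))$ is a linear bijection from $W$ to $\mathcal P\times\mathbb F^n\times\mathcal M\times\mathbb F^m$.
2. Let $g=G(\cdot,0)$ and let $\Delta$ be as in (2). For all $b$ and $c$, with $\delta=R^{\mathsf T}c_1+c_2$,
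$$U_{R,\Delta}|G+b,c\rangle=|g+b,c_1\rangle_{XY}\,|\tilde\delta\rangle_Z.$$
3. If $c\ne c'$ and $R$ is uniform, then $\Pr[R^{\mathsf T}c_1+c_2=R^{\mathsf T}c_1'+c_2']\le q^{-m}$.

*Proof.* For 1, the inverse sends $(g,c_1,\Delta,\delta)$ to $G(u,z)=g(u-Rz)+\Delta(u-Rz,z)$ and $c_2=\delta-R^{\mathsf T}c_1$. Linear substitutions do not raise the degree, so $G\in\mathcal P^+$.

For 2, substitute $u=u'+Rz$. The phase becomes $\chi(c_1\cdot u')\chi(\delta\cdot z)$. The basis vector is mapped to $|u',z,G(u'+Rz,z)+b-\Delta(u',z)\rangle=|u',z,g(u')+b\rangle$.

For 3, if $c_1\neq c_1'$ then $R^{\mathsf T}(c_1-c_1')$ is uniform in $\mathbb F^m$. Otherwise $c_2\ne c_2'$ and equality is impossible. ∎

### 2.3 Quantum Universal Composability

We use Unruh's framework [7] with static corruptions. Classical channels are authenticated, and the adversary can read them. Until Section 7.2, the quantum channel is noiseless and private. As usual, it suffices to treat a corrupted party as part of the environment.

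**Ideal functionalities.** The functionality $\mathcal F_{\mathbf{COM}}$ stores a classical string and gives the other party a receipt. At the committer's request, it reveals the string to that party and to the adversary.

The functionality $\mathcal F_{\mathcal P}$ takes $f\in\mathcal P$ from Alice and $x\in\mathbb F^n$ from Bob, and gives $f(x)$ to Bob. The adversary learns when an input arrives, but not its value. A corrupted Alice may send `abort` instead of $f$, and Bob then receives $\bot$.

**Definition 2.3.** A protocol *$\epsilon$-realizes* $\mathcal F_{\mathcal P}$ if the following hold.

1. On all inputs, an undisturbed honest execution outputs $f(x)$ with probability at least $1-\epsilon$.
2. For every set of corrupted parties and every adversary, there is a simulator such that no environment, even an unbounded one, distinguishes the real and ideal executions with advantage above $\epsilon$.

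With negligible $\epsilon$ and efficient simulators, this gives statistical quantum-UC security.

## 3 Semi-honest QOLE protocol

We begin with a protocol that trusts Alice to prepare the right state.

> **Figure 1: Semi-honest protocol.**
>
> **Alice's input:** $f\in\mathcal P$. **Bob's input:** $x\in\mathbb F^n$.
>
> 1. Alice draws $g\in\mathcal P$ and $c\in\mathbb F^n$ uniformly and sends $|g,c\rangle$.
> 2. Bob measures in the computational basis, obtains $(x_0,y_0)$, and sends $e=x-x_0$.
> 3. Alice sends $s=f(\cdot+e)-g$.
>
> **Bob's output:** $y_0+s(x_0)$.

The output is $f(x)$, because $y_0=g(x_0)$. Averaged over $c$, the state is a classical mixture of the pairs $(x_0,g(x_0))$, so even a dishonest Bob learns only one value of $g$. A dishonest Alice, however, can send a basis state $|x_0,y_0\rangle$ and read $x$ from $e$.

Bob must therefore verify that he holds a coherent superposition. If Alice revealed $(g,c)$ he could do so, but the state would then be useless. If she sent many states and opened a sample, a few bad ones could go undetected. We instead extend $g$ to $G$ and reveal only $L_R(G,c)$.

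## 4 QOLE protocol

The full protocol is given in Figure 2. Any ill-formed message or committed string is read as zero.

> **Figure 2: Protocol $\pi_{\mathcal P}$.**
>
> **Parameters:** $m$, the number of test qudits; $t$, the number of pairs of commitments.
>
> **Alice's input:** $f\in\mathcal P$. **Bob's input:** $x\in\mathbb F^n$.
>
> *(Quantum phase)*
>
> 1. Alice draws $w=(G,c)\in W$ uniformly and sends $|G,c\rangle_{XZY}$. For each $j\in[t]$ she draws $w_j^0\in W$ uniformly, sets $w_j^1=w-w_j^0$, and commits separately to $w_j^0$ and $w_j^1$.
> 2. Once he has the state and all $2t$ receipts, Bob sends a uniform $R\in\mathbb F^{n\times m}$.
> 3. Alice sends $\sigma=(\Delta,\delta)=L_R(w)$ and, for all $j$, $\sigma_j^0=L_R(w_j^0)$. Both parties set $\sigma_j^1=\sigma-\sigma_j^0$.
> 4. Bob sends a uniform $\kappa\in\{0,1\}^t$, and Alice opens $w_j^{\kappa_j}$ for all $j$. Bob aborts unless $L_R(w_j^{\kappa_j})=\sigma_j^{\kappa_j}$ for all $j$.
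> 5. Bob applies $U_{R,\Delta}$ and measures $Z$ in the Fourier basis. He aborts unless the outcome is $\delta$.
> 6. Bob measures $XY$ in the computational basis and obtains $(x_0,y_0)$. Alice sets $g=G(\cdot,0)$.
>
> *(Post-processing phase)*
>
> 7. Bob sends $e=x-x_0$.
> 8. Alice sends $s=f(\cdot+e)-g\in\mathcal P$.
>
> **Bob's output:** $y_0+s(x_0)$.

### 4.1 Quantum phase

Steps 1–6 do not use the inputs. If both parties are honest, Lemma 2.2(2) shows that step 5 always accepts and leaves $|g,c_1\rangle$. Hence $x_0$ is uniform and $y_0=g(x_0)$.

**Security.** Steps 3 and 4 tie $\sigma$ to the commitments and reveal nothing beyond $\sigma$.

**Lemma 4.1.**

1. If Alice is honest, a party that controls $\mathcal F_{\mathbf{COM}}$ can reproduce her receipts and her messages in steps 3 and 4 exactly, knowing only $R$ and $\sigma$.
2. For any Alice, put $w_j=w_j^0+w_j^1$. The probability that Bob accepts step 4 while $L_R(w_j)\neq\sigma$ for every $j$ is at most $2^{-t}$.

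*Proof.* For 1, fix $w$ and $R$. The map $L_R$ is linear and onto, so the $\sigma_j^0$ are uniform and independent. Given them, and for any $\kappa$, the strings $w_j^{\kappa_j}$ are independent and uniform in $L_R^{-1}(\sigma_j^{\kappa_j})$. These distributions depend on $w$ only through $\sigma$.

For 2, if $L_R(w_j)\ne\sigma$, then $L_R(w_j^i)\neq\sigma_j^i$ for at least one $i\in\{0,1\}$. All these values are fixed before $\kappa$ is drawn. ∎

### 4.2 Post-processing phase

Steps 7 and 8 are those of Figure 1, so the protocol is perfectly correct.

The classical messages and committed strings contain $O(t\dim W+nm)$ field elements in total. Counting the Fourier transform over $\mathbb F$ as a gate, the parties and the simulators below run in time polynomial in $t$, $\log q$ and $\ell\binom{n+m+D}{D}$. This is polynomial for VOLE and for independent OLEs over every field, and only Clifford gates are then needed. It is also polynomial for OPE of any degree when the field is large enough that $m=1$.

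## 5 UC security

**Theorem 5.1.** For every family $\mathcal P$, the protocol $\pi_{\mathcal P}$ sends $n+\ell+m$ qudits and $\epsilon$-realizes $\mathcal F_{\mathcal P}$ in the $\mathcal F_{\mathbf{COM}}$-hybrid model, with

$$\epsilon=2^{-t}+\sqrt{2t\,q^{-m}}.$$

For $t=\lambda+1$ and $m$ as in (1), we have $\epsilon\le2^{-\lambda}$.

The case of two corrupted parties is trivial. If neither is corrupted, Lemmas 2.2(1) and 4.1(1) show that the transcript of the quantum phase is independent of $g$. The point $x_0$ is uniform and independent of both. Hence $e$ and $s$ are uniform and independent of the rest, and running the protocol on zero inputs is a perfect simulation. The two remaining cases are Lemmas 5.2 and 5.4.

**Lemma 5.2.** If Alice is dishonest and Bob is honest, the simulator $\mathcal S_A$ of Figure 3 has error at most $2^{-t}+\sqrt{2tq^{-m}}$.

> **Figure 3: Simulator $\mathcal S_A$.**
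>
> 1. Store the quantum message. Read the commitments and set $w_j=w_j^0+w_j^1=(G_j,c^{(j)})$.
> 2. Run steps 2–4 as Bob, and abort if he would.
> 3. Let $j$ be the least index with $L_R(w_j)=\sigma$. Abort if there is none.
> 4. Measure the stored state in the basis $\{|G_j+b,c\rangle\}_{b,c}$. Abort unless $c=c^{(j)}$. Set $g=G_j(\cdot,0)+b$.
> 5. Once Bob's input has arrived, send a uniform $e$ and receive $s$. Give $f=(g+s)(\cdot-e)$ to $\mathcal F_{\mathcal P}$.

*Proof.* We pass from the real to the ideal execution through a sequence of hybrids.

**Hybrid $\mathsf H_0$.** This is the real execution.

**Hybrid $\mathsf H_1$.** After step 4, Bob also finds the least $j$ with $L_R(w_j)=\sigma$, and aborts if there is none. By Lemma 4.1(2), $\mathsf H_0$ and $\mathsf H_1$ are $2^{-t}$-close.

For each $i\in[t]$, define the projectors

$$\Pi_i=\sum_b|G_i+b,c^{(i)}\rangle\langle G_i+b,c^{(i)}|,\qquad T_{R,i}=\sum_b\sum_{c}|G_i+b,c\rangle\langle G_i+b,c|.$$

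The last sum runs over those $c$ with $R^{\mathsf T}c_1+c_2=R^{\mathsf T}c_1^{(i)}+c_2^{(i)}$, so $\Pi_i\le T_{R,i}$. Since $\sigma=L_R(w_j)$, Lemma 2.2(2) shows that step 5 is equivalent to the following: measure $\{T_{R,j},\mathbb 1-T_{R,j}\}$, abort on the second outcome, and otherwise apply $U_{R,\Delta}$.

**Hybrid $\mathsf H_2$.** After the outcome $T_{R,j}$, and before applying $U_{R,\Delta}$, Bob also measures $\{\Pi_j,\mathbb 1-\Pi_j\}$. He aborts on the second outcome.

**Claim 5.3.** The hybrids $\mathsf H_1$ and $\mathsf H_2$ are $\sqrt{2tq^{-m}}$-close.

*Proof.* Let $\eta$ be the probability of the new abort. Condition on the committed strings, and let $\rho$ be the reduced state of Bob's register just before step 2. Neither $\rho$ nor the $w_i$ depend on $R$.

Alice's later messages determine which index $j$ is used, but she cannot act on Bob's register. So, given $R$, the probability that $j=i$ and the new abort occurs is at most $\mathrm{Tr}[(T_{R,i}-\Pi_i)\rho]$. By Lemma 2.2(3), each basis vector $|G_i+b,c\rangle$ with $c\neq c^{(i)}$ appears in $T_{R,i}$ with probability at most $q^{-m}$. Thus $\mathbb E_R[T_{R,i}-\Pi_i]\le q^{-m}\mathbb 1$, and summing over $i$ gives $\eta\le tq^{-m}$.

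Now purify the whole execution, and record the new abort in a flag qubit. Just after the new measurement, the states of the two hybrids differ only in that the flag is flipped on a component of squared norm $\eta$. Their inner product is $1-\eta$, so their trace distance is at most $\sqrt{2\eta}$. All later operations are the same in both hybrids. ∎

**Hybrid $\mathsf H_3$.** Bob replaces steps 5 and 6 by step 4 of $\mathcal S_A$. He then draws $x_0$ uniformly and sets $y_0=g(x_0)$.

Both $\mathsf H_2$ and $\mathsf H_3$ continue exactly on the outcome $\Pi_j$. After that outcome, the purified state has the form $\sum_b|G_j+b,c^{(j)}\rangle|\xi_b\rangle$, where the $|\xi_b\rangle$ are unnormalized states of all other systems. In $\mathsf H_2$, the unitary $U_{R,\Delta}$ maps it to

$$\sum_b|G_j(\cdot,0)+b,\,c^{(j)}_1\rangle\,|\tilde\delta\rangle\,|\xi_b\rangle.$$

The outcome $(x_0,\,G_j(x_0,0)+b)$ then leaves the other systems in $q^{-n/2}|\xi_b\rangle$, up to a phase. This is the same as measuring $b$ and drawing an independent uniform $x_0$. So $\mathsf H_2$ and $\mathsf H_3$ are identical.

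In $\mathsf H_3$, the message $e=x-x_0$ is uniform and independent of everything before it, and Bob outputs $(g+s)(x-e)$. This is the ideal execution with $\mathcal S_A$. ∎

**Lemma 5.4.** If Bob is dishonest and Alice is honest, the simulator $\mathcal S_B$ of Figure 4 is perfect.

> **Figure 4: Simulator $\mathcal S_B$.**
>
> 1. Prepare $n+m+\ell$ pairs $q^{-1/2}\sum_a|a\rangle|a\rangle$. Send one half of each pair, together with $2t$ receipts. Call the retained registers $X'Z'Y'$.
> 2. On receiving $R$, draw $\Delta\in\mathcal M$ uniformly and apply $U_{R,\Delta}$ to $X'Z'Y'$. Measure $Z'$ in the Fourier basis, and call the outcome $-\delta$.
> 3. Simulate steps 3 and 4 for $\sigma=(\Delta,\delta)$, using Lemma 4.1(1).
> 4. On receiving $e$, measure $X'Y'$ in the computational basis and obtain $(x_0,y_0)$. Give $x_0+e$ to $\mathcal F_{\mathcal P}$ and receive $y$.
> 5. Send a uniform $s\in\mathcal P$ subject to $s(x_0)=y-y_0$.

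*Proof.* Each hybrid below is identical to the previous one from the environment's point of view.

**Hybrid $\mathsf H_0$.** This is the real execution.

**Hybrid $\mathsf H_1$.** The receipts and steps 3 and 4 are produced from $R$ and $\sigma$, as in Lemma 4.1(1). Before $R$ arrives, $w$ is now used only to prepare the state.

**Hybrid $\mathsf H_2$.** Alice sends halves of maximally entangled pairs. After $R$ arrives, she draws $G'\in\mathcal P^+$ uniformly, measures her halves in the basis $\{|G'+b,-c\rangle\}_{b,c}$, and sets $G=G'+b$. This measurement commutes with everything the environment does. If performed at the start, it would give a uniform $(b,c)$ and leave the other halves in $|G,c\rangle$, with $(G,c)$ uniform in $W$.

**Hybrid $\mathsf H_3$.** Using Lemma 2.2(1), Alice draws $G'$ by choosing $g'=G'(\cdot,0)\in\mathcal P$ and $\Delta\in\mathcal M$ uniformly and independently. Adding $b$ to $G'$ does not change $\Delta$. By Lemma 2.2(2), her measurement can be performed in three stages:

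- apply $U_{R,\Delta}$;
- measure $Z'$ in the Fourier basis, obtaining $-\delta$;
- measure $X'Y'$ in the basis $\{|g'+b,-c_1\rangle\}_{b,c_1}$.

She postpones the last stage, and the choice of $g'$, until $e$ arrives.

**Hybrid $\mathsf H_4$.** The value $c_1$ is never used, and $X'Y'$ is discarded after the measurement. So only the projectors for $b$ matter, namely $\sum_u|u,g'(u)+b\rangle\langle u,g'(u)+b|$. These are diagonal in the computational basis. Alice therefore measures in that basis, obtains $(x_0,y_0)$, and sets $b=y_0-g'(x_0)$.

In $\mathsf H_4$, the map $g'$ is independent of $(x_0,y_0)$ and of the environment. Hence $g=g'-g'(x_0)+y_0$ is uniform subject to $g(x_0)=y_0$. It follows that $s=f(\cdot+e)-g$ is uniform subject to $s(x_0)=f(x_0+e)-y_0$. This is the ideal execution with $\mathcal S_B$. ∎

## 6 Optimality

Consider any protocol with finitely many rounds, finite-dimensional systems and no initial entanglement. The parties may exchange any number of classical messages, and both may call $\mathcal F_{\mathbf{COM}}$ any number of times. The protocol *sends $Q$ qubits* if, in every execution, the product of the dimensions of all quantum messages, in both directions, is at most $2^Q$.

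Call $\mathcal P$ *nondegenerate* if there are points $v_0,v_1$ such that $f\mapsto(f(v_0),f(v_1))$ is onto $\mathbb F^{2\ell}$. All four examples are nondegenerate, with $v_0=0$ and $v_1=(1,\dots,1)$. Define

$$\gamma(\mathcal P)=\Pr[h(x)=h(x')=0],$$

where $h\in\mathcal P$ and $x,x'\in\mathbb F^n$ are uniform and independent.

**Theorem 6.1.** Let $\mathcal P$ be nondegenerate. If a protocol sends $Q$ qubits and $\epsilon$-realizes $\mathcal F_{\mathcal P}$ with $\epsilon\le1/100$, then $Q\ge\log(1/\gamma(\mathcal P))-1$.

**Theorem 6.2.** Let $\mathcal P$ be nondegenerate, and suppose each $f\in\mathcal P$ is determined by its values at $r$ fixed points. If a protocol in which only Bob commits sends $Q$ qubits and $\epsilon$-realizes $\mathcal F_{\mathcal P}$ with $\epsilon\le(20r)^{-2}$, then $Q\ge\log|\mathcal P|-1$.

The proofs are in Appendix A. They use only correctness and security against the two parties, so the bounds also hold with private classical channels.

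We now derive Table 1. For VOLE, OPE and OT, the values of $h$ at two distinct points are independent and uniform. Hence

$$\gamma=q^{-\ell}\left(q^{-n}+(1-q^{-n})q^{-\ell}\right)\le2q^{-\ell-\min(n,\ell)}.$$

For $n$ independent OLEs, $\gamma$ is the $n$-th power of its value for one OLE, so $\gamma=((2-1/q)/q^2)^n$. The last column follows from Theorem 6.2 with $r=2$, $D+1$, $2$ and $2^n$, respectively.

For independent OLEs, it does not matter which single party commits, because OLE can be reversed perfectly, as for OT in [23]. Bob, acting as the sender, inputs $(x,\rho)$ with $\rho$ uniform. Alice inputs $a$, receives $ax+\rho$, and sends $ax+\rho+b$. Bob then subtracts $\rho$. This exchanges the roles without quantum communication. So $2n\log q-1$ qubits are necessary whenever only one party commits, and $\pi_{\mathcal P}$ meets this bound up to an additive $m\log q+1$.

## 7 Protocol Generalizations

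### 7.1 Efficient 1-out-of-$N$ oblivious transfer

With multilinear polynomials, the last row of Table 1 has a classical cost that is in general superpolynomial in $N=2^n$ and $\lambda$. A large field avoids this.

**Corollary 7.1.** Let $\mu=\lceil\max\{\log N,\ 2\lambda+3+\log(\lambda+1)\}\rceil$. In the $\mathcal F_{\mathbf{COM}}$-hybrid model, 1-out-of-$N$ OT of $\ell$-bit strings can be realized with error $2^{-\lambda}$, using at most $\ell+3\mu$ qubits and time polynomial in $N$, $\ell$ and $\lambda$.

*Proof.* Take $q=2^\mu$, so that $m=1$, and let $k=\lceil\ell/\mu\rceil$. Fix distinct $\alpha_1,\dots,\alpha_N\in\mathbb F$. Alice pads her strings to $s_1,\dots,s_N\in\mathbb F^k$. She draws $f$ of degree at most $N$ uniformly, subject to $f(\alpha_i)=s_i$ for all $i$. Bob evaluates $f$ at his chosen $\alpha_i$ with $\pi_{\mathcal P}$ and keeps the first $\ell$ bits. This takes $(k+2)\mu\le\ell+3\mu$ qubits.

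The reduction is perfect. Any $f$ supplied by a dishonest Alice defines $N$ strings. A dishonest Bob who chooses a point other than the $\alpha_i$ receives a uniform value, independent of the strings. Theorem 5.1 and the composition theorem [7] complete the proof. ∎

### 7.2 Noisy channels

Replace the quantum channel by a memoryless channel $\mathcal N$ from Alice to Bob, whose environment is given to the adversary. Let $C(\mathcal N)$ be the supremum of the rates, measured as $k\log q$ per channel use, at which VOLE can be realized with vanishing error. Here $q$ is fixed and running time is unrestricted. Let $Q_{\leftrightarrow}$ and $K_{\leftrightarrow}$ denote the entanglement-distribution and secret-key capacities assisted by two-way classical communication.

**Corollary 7.2.** We have $Q_{\leftrightarrow}(\mathcal N)\le C(\mathcal N)\le K_{\leftrightarrow}(\mathcal N)$. In particular, $C=1-p_e$ for the qubit erasure channel with erasure probability $p_e$, and $C=-\log(1-\eta)$ for the pure-loss channel with transmissivity $\eta$.

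*Proof.* For the first inequality, take $\lambda=\lceil\sqrt k\rceil$. The parties distil $k+1+m$ maximally entangled qudit pairs with fidelity tending to 1, and they teleport the message of step 1.

Any attack by a corrupted party is then also an attack on $\pi_{\mathcal P}$. The adversary simply runs the honest party's side of the distillation and teleportation itself. If neither party is corrupted, the distilled pairs are asymptotically perfect and hence decoupled from the adversary, and the teleportation messages are asymptotically uniform. So Theorem 5.1 applies, with a vanishing extra error.

For the second inequality, run any VOLE protocol honestly with $x=0$ and a uniform $b$. Replace each commitment by local storage and a public receipt, and each opening by a public message. Bob learns $b$, and security with no corruption says that the adversary's state is almost independent of $b$. This is key distribution at the same rate.

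For the two channels named, $Q_{\leftrightarrow}$ and $K_{\leftrightarrow}$ both equal the stated values [24]. ∎

## 8 Outlook and further work

For VOLE and OPE, the quantum communication needed for statistical security from commitments is now determined up to an additive $O(\lambda+\log q)$ qubits. The same holds for independent OLEs when only one party commits.

If both parties commit, our bounds for independent OLEs differ by $\log(2-1/q)<1$ qubit per instance. For bit OT, the cost per instance lies between $\log(8/3)\approx1.415$ and $2$ qubits, and we have not closed this gap.

Our protocol requires Bob to store the message and apply entangling gates. We do not know whether single-qudit operations can reach the same rate. It is also open whether general circuits can be evaluated with $n+\ell+O(\lambda)$ qubits in polynomial time.

## A Optimality – Proofs

### A.1 The purified execution

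Let each party implement its operations as isometries and keep all ancillas. Alice's input register starts in the uniform superposition over $\mathcal P$. Input registers are used only as controls. To send a classical message, a party measures it and keeps a copy. To commit, it copies the value, in the computational basis, into two fresh registers. It hands one to $\mathcal F_{\mathbf{COM}}$ and never touches the other again.

We count the register held by $\mathcal F_{\mathbf{COM}}$ on the committer's side, and we leave it unmeasured until it is opened. Nobody acts on it in the meantime, so this changes nothing observable. A purified party looks honest to the other party, and it is an allowed dishonest strategy.

The *transcript* $\tau$ lists the classical messages, receipts and opened values, together with the direction and dimension of each quantum message. Both parties know $\tau$. For each $\tau$, the two sides end in an unnormalized pure state $|\Psi_\tau\rangle$.

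**Lemma A.1.** Each $|\Psi_\tau\rangle$ has Schmidt rank at most $2^Q$.

*Proof.* The initial state is a product. Local isometries and projections do not increase the Schmidt rank. Moving a register of dimension $d$ to the other side multiplies it by at most $d$. ∎

Now measure both sides in the computational basis. Alice's outcome $\alpha$ includes $f$. Bob's outcome $\beta$ includes $x$ and his output $y$. Let $P^x$ be the distribution of $(\tau,\alpha,\beta)$ when Bob's input is $x$.

The purified Alice can output $(\tau,\alpha)$, since she has copies of her committed values. Her simulator learns nothing about $x$. So there is a single distribution $S$ with

$$P^x_{\tau\alpha}\approx_\epsilon S_{\tau\alpha}\quad\text{for all }x. \tag{3}$$

**Lemma A.2.** If $\mathcal P$ is nondegenerate, then $S_{\tau f}\approx_{9\epsilon}J$ for some distribution $J$ under which $f$ is uniform and independent of $\tau$.

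*Proof.* Fix $x$ and let $K_x=\{h\in\mathcal P:h(x)=0\}$. Consider a corrupted Bob who runs honestly on $x$ and outputs $(\tau,y)$, reading $\bot$ as $0$. Let the environment choose $f$ uniformly, and put

$$f^*=f-f(x)+y.$$

In the ideal execution, the simulator sees at most one value of $f$. The constant term of $f$ is uniform and masks that value. So $(\tau,y)$ is independent of $f-f(0)$, and hence of $f-f(x)$, which is uniform in $K_x$. The ideal distribution $I_x$ of $(\tau,f^*)$ is therefore invariant under adding elements of $K_x$ to $f^*$.

In the real execution, $f^*=f$ except with probability $\epsilon$. Security then gives $P^x_{\tau f}\approx_{2\epsilon}I_x$, and (3) gives $S_{\tau f}\approx_{3\epsilon}I_x$.

Obtain $J$ from $I_{v_0}$ by adding a uniform element of $K_{v_1}$. This operation fixes $I_{v_1}$, and $I_{v_0}\approx_{6\epsilon}I_{v_1}$. Hence $J\approx_{6\epsilon}I_{v_1}\approx_{3\epsilon}S_{\tau f}$.

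Finally, $J$ is invariant under $K_{v_0}+K_{v_1}$, and this sum is all of $\mathcal P$. Indeed, given $f$, nondegeneracy provides $h\in K_{v_0}$ with $h(v_1)=f(v_1)$, and then $f-h\in K_{v_1}$. ∎

### A.2 Proof of Theorem 6.1

Let Bob's input register also start in the uniform superposition. Define matrices $M_\tau$ by $M_\tau(\alpha,\beta)=\langle\alpha,\beta|\Psi_\tau\rangle$, and let $P(\tau,\alpha,\beta)=|M_\tau(\alpha,\beta)|^2$. By Lemma A.1, $\operatorname{rank}M_\tau\le2^Q$.

We compare $P$ with a distribution $P'$, sampled as follows.

1. Draw $(\tau,f)$ from $J$, and then $\alpha$ from $S$ conditioned on $(\tau,f)$.
2. Draw $x$ uniformly and independently, and set $y=f(x)$.
3. Draw $\beta$ from $P$ conditioned on $(\tau,\alpha,x,y)$.

Where a conditional distribution is undefined, take any consistent value. Correctness, (3) and Lemma A.2 contribute errors $\epsilon$, $\epsilon$ and $9\epsilon$, so $P\approx_{11\epsilon}P'$.

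Let $M'_\tau(\alpha,\beta)$ have modulus $\sqrt{P'(\tau,\alpha,\beta)}$ and the same phase as $M_\tau(\alpha,\beta)$. Then

$$\sum_\tau\mathrm{Tr}\,(M_\tau'^{\dagger}M_\tau)=\sum_{\tau,\alpha,\beta}\sqrt{PP'}\ \ge\sum_{\tau,\alpha,\beta}\min(P,P')\ge1-11\epsilon. \tag{4}$$

Split row $\alpha$ of $M'_\tau$ into blocks according to the value of $x$. Each block has squared norm $q^{-n}P'(\tau,\alpha)$ and is supported on columns with $y=f(x)$. So two rows $\alpha$ and $\alpha'$, containing $f$ and $f'$, overlap only in blocks where $f(x)=f'(x)$. Applying Cauchy–Schwarz in each block gives

$$\left|(M'_\tau M_\tau'^{\dagger})(\alpha,\alpha')\right|\le\sqrt{P'(\tau,\alpha)P'(\tau,\alpha')}\ \Pr_x[f(x)=f'(x)].$$

Square this and sum over $\alpha$ and $\alpha'$. Under $P'$, the map $f$ is uniform given $\tau$, so the Schatten 4-norm satisfies

$$\|M'_\tau\|_4^4\le P'(\tau)^2\ \mathbb E_{f,f'}\Big[\big(\Pr_x[f(x)=f'(x)]\big)^2\Big]=P'(\tau)^2\,\gamma(\mathcal P).$$

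The rank bound gives $\|M_\tau\|_{4/3}\le2^{Q/4}\|M_\tau\|_2=2^{Q/4}\sqrt{P(\tau)}$. By (4) and Hölder's inequality,

$$1-11\epsilon\le\sum_\tau\|M'_\tau\|_4\,\|M_\tau\|_{4/3}\le(2^Q\gamma)^{1/4}\sum_\tau\sqrt{P'(\tau)P(\tau)}\le(2^Q\gamma)^{1/4}.$$

For $\epsilon\le1/100$ we have $(1-11\epsilon)^4>1/2$, and the theorem follows. ∎

### A.3 Proof of Theorem 6.2

Let $x_1,\dots,x_r$ be the points that determine $f$. Let

$$|\Psi^{x}\rangle=\sum_\tau|\tau\rangle|\tau\rangle|\Psi^x_\tau\rangle$$

be the final state on input $x$, with one copy of $\tau$ on each side.

Alice makes no commitments, so the purified Alice holds her entire side and can hand it to the environment. Her simulator is independent of $x$, so her reduced states for any two inputs are $2\epsilon$-close. By Uhlmann's theorem, there are unitaries $V_i$ on Bob's side with $\langle\Psi^{x_i}|V_i|\Psi^{x_1}\rangle\ge1-2\epsilon$. Therefore

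$$\|V_i\Psi^{x_1}-\Psi^{x_i}\|\le2\sqrt\epsilon.$$

Consider the following measurement on Bob's side of $\Psi^{x_1}$. For $i=1,\dots,r$, apply $V_i$, measure the output register, and apply $V_i^\dagger$. Then guess the $f$ that takes the observed values. This measurement acts on the registers held by $\mathcal F_{\mathbf{COM}}$, so it is a mathematical device and not an attack.

Let $E_i$ project onto the event $y=f(x_i)$, and let $\Lambda_i=V_i^\dagger E_iV_i$. Correctness gives $\|(\mathbb 1-E_i)\Psi^{x_i}\|\le\sqrt\epsilon$, so $\|(\mathbb 1-\Lambda_i)\Psi^{x_1}\|\le3\sqrt\epsilon$. Telescoping,

$$\|\Lambda_r\cdots\Lambda_1\Psi^{x_1}-\Psi^{x_1}\|\le3r\sqrt\epsilon.$$

The guess is therefore correct with probability at least $\|\Lambda_r\cdots\Lambda_1\Psi^{x_1}\|^2\ge1-6r\sqrt\epsilon$.

On the other hand, by Lemma A.1, Bob's side given $(\tau,f)$ is supported in a subspace of dimension at most $2^Q$ that depends only on $\tau$. Let $\Gamma_\tau$ be its projector, and let $\{N_f\}$ be the guessing measurement. By (3) and Lemma A.2, $P^{x_1}_{\tau f}\approx_{10\epsilon}J$. So the success probability is at most

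$$\sum_{\tau,f}P^{x_1}(\tau,f)\min\{1,\mathrm{Tr}(N_f\Gamma_\tau)\}\le10\epsilon+\sum_\tau\frac{J(\tau)}{|\mathcal P|}\sum_f\mathrm{Tr}(N_f\Gamma_\tau)\le10\epsilon+\frac{2^Q}{|\mathcal P|}.$$

For $\epsilon\le(20r)^{-2}$, the two estimates give $2^Q/|\mathcal P|\ge1-0.3-0.025>1/2$. ∎
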